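\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\HS{{\mathtt{HS}}}
\def\op{{\mathtt{op}}}
\def\Gh{{\widehat{G}}}
\def\SU{{\rm SU(2)}}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of Hardy-Littlewood and Paley inequalities]
{A short proof of the Hardy-Littlewood and Hausdorff-Young-Paley inequalities on compact homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Hardy-Littlewood, Paley and Hausdorff-Young-Paley inequalities of Akylzhanov, Nursultanov and Ruzhansky on compact homogeneous manifolds, for all exponents and weights in their statements. No interpolation theorem, Hausdorff-Young inequality, Lorentz space or Weyl law is used. The Paley inequality comes from integrating one quadratic estimate, with the constant $2/(p-1)$. Applied with a weight that depends on the function, it gives the Hausdorff-Young-Paley inequality. The $L^p$-$L^q$ multiplier theorem follows by Cauchy-Schwarz. We also prove the integrability criterion on $\SU$, without its non-oscillation hypothesis.
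\end{abstract}

\maketitle

\section{Introduction}

Two facts about Fourier coefficients are immediate: they are bounded when the function is in $L^1$, and square summable when it is in $L^2$. The purpose of this note is to pass directly from these two facts to the weighted $L^p$ inequalities on a compact homogeneous manifold $G/K$.

The model is the inequality of Hardy and Littlewood \cite{HL} on the circle,
$$
\sum_{m\in\mathbb Z}(1+|m|)^{p-2}|\widehat f(m)|^p\le C_p\|f\|_{L^p(\mathbb T)}^p,\qquad 1<p\le2 .
$$
Akylzhanov, Nursultanov and Ruzhansky \cite{ANR} proved that in dimension $n=\dim G/K$ it takes the form
\begin{equation}\label{EQ:HL}
\sum_{\pi\in\Gh_0}d_\pi k_\pi^{p(\frac1p-\frac12)}\jp\pi^{n(p-2)}\|\widehat f(\pi)\|_\HS^p
\le C\|f\|_{L^p(G/K)}^p,\qquad 1<p\le2,
\end{equation}
in the notation of Section \ref{SEC:notation}. This inequality and its dual form their main theorem. We reprove it together with the stronger inequalities behind it and their consequences:

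\begin{itemize}
\item {\em Paley inequality}: We cap the function at height $t$, and its coefficients at $t$ times the weight. Plancherel's identity compares the two in one estimate, \eqref{EQ:key}, whose integral in $t$ is the Paley inequality.

\item {\em Hardy-Littlewood inequalities}: These correspond to the weight $\jp\pi^{-n}$. That this weight is admissible is also a consequence of Plancherel's identity, applied to the Dirichlet kernel.

\item {\em Hausdorff-Young-Paley inequality}: The sequence that we wish to sum can itself serve as a Paley weight. So the whole family, including the Hausdorff-Young endpoint, follows from one application of the Paley inequality.

\item {\em $L^p$-$L^q$ Fourier multipliers}: Only the quadratic member of that family is needed.

\item {\em Sharpness}: The converse of \eqref{EQ:HL} for central functions on $\SU$ with monotone coefficients reduces to a standard estimate for sine series.
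\end{itemize}

Let us compare this with the existing proofs. The argument of \cite{ANR} follows H\"ormander \cite{Hor}, and goes back to Zygmund's proof \cite[Chapter XII]{Zyg} of Paley's theorem \cite{Pal}. It introduces an auxiliary operator and measure, checks two weak type estimates, and applies the Marcinkiewicz theorem. The Weyl law for elliptic operators then gives \eqref{EQ:HL}. The Hausdorff-Young-Paley inequality takes two more interpolations, one for the Hausdorff-Young inequality and one between weighted spaces.

The simplest later proofs known to us are those of Zhang \cite{Zha} and of Ruzhansky and Tulenov \cite{RT}, written for quantum groups and von Neumann algebras. They obtain the Paley inequality and the multiplier theorem from H\"older's inequality in Lorentz spaces and the Lorentz space form of the Hausdorff-Young inequality. The difficulty then lies in the latter, which is supplied by real interpolation. In that framework the Hausdorff-Young-Paley inequality is again derived by weighted interpolation \cite[Theorem 3.4]{ART}. On $G/K$, all of these interpolation steps are replaced below by the half page of Section \ref{SEC:proof-Paley} and the few lines proving Theorem \ref{THM:HYP}. We assume only basic integration theory and the basic theory of compact Lie groups, up to the Peter-Weyl theorem.

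Several of the ideas are classical. Cutting a function at a variable height and integrating over the height is the device behind the Marcinkiewicz theorem \cite[Chapter XII]{Zyg}. A quadratic inequality for operators of types $(1,\infty)$ and $(2,2)$, related to \eqref{EQ:key} but phrased in terms of rearrangements, is due to Jodeit and Torchinsky \cite{JT}. It is well known that Paley's theorem implies the Hausdorff-Young inequality up to a constant, by rearrangement; see \cite{Kol}. Proposition \ref{PROP:count} is a crude form of a bound of Judge and Lyons \cite{JL}, and its proof is their argument written in terms of representations. Factoring a multiplier through $L^2$ is standard, as is the treatment of monotone sine series \cite[Chapters V and XII]{Zyg}. What we have not seen elsewhere is the reduction of the Paley inequality to \eqref{EQ:key}, and the choice of weight in the proof of Theorem \ref{THM:HYP}.

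Section \ref{SEC:main} states the inequalities and derives the Hausdorff-Young-Paley inequality. Section \ref{SEC:mult} treats multipliers, and Section \ref{SEC:proofs} contains the remaining proofs.

Throughout, $\|\cdot\|_p$ is the norm of $L^p(G/K)$, $\frac1p+\frac1{p'}=1$, and $y_+=\max(y,0)$. The signs $\lesssim$ and $\cong$ denote one-sided and two-sided bounds with constants independent of the function.

\section{Main results}\label{SEC:main}

\subsection{Notation and Hardy-Littlewood inequalities}\label{SEC:notation}

Let $G$ be a compact Lie group with Haar probability measure, and let $K$ be a closed subgroup. Functions on $G/K$ are regarded as right $K$-invariant functions on $G$. For an irreducible unitary representation $\pi$ of dimension $d_\pi$, let $P_\pi$ be the orthogonal projection onto the $K$-fixed vectors, and let $k_\pi$ be its rank. The classes with $k_\pi\ge1$ form the countable set $\Gh_0$, which carries the measure
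$$
\mu(Q)=\sum_{\pi\in Q}d_\pi k_\pi .
$$

The Fourier coefficients of $f\in L^1(G/K)$ are $\widehat f(\pi)=\int_G f(x)\pi(x)^*\,dx$. Right invariance gives $\widehat f(\pi)=P_\pi\widehat f(\pi)$. Let $\Sigma(G/K)$ be the space of all matrix sequences $\sigma$ on $\Gh_0$ with $\sigma(\pi)=P_\pi\sigma(\pi)$. A finitely supported $\sigma\in\Sigma(G/K)$ is the sequence of coefficients of the function $\sum_\pi d_\pi\Tr(\pi(x)\sigma(\pi))$ on $G/K$. We call such functions trigonometric polynomials. They are dense in $L^p(G/K)$ for $p<\infty$.

We work with the scalar sequence
$$
a_f(\pi)=\frac{\|\widehat f(\pi)\|_\HS}{\sqrt{k_\pi}},
$$
where $\|\cdot\|_\HS$ is the Hilbert-Schmidt norm. The weighted sums of \cite{ANR} are integrals of its powers:
$$
\sum_{\pi\in\Gh_0}d_\pi k_\pi^{p(\frac1p-\frac12)}\|\widehat f(\pi)\|_\HS^p\,w(\pi)=\int a_f^p\,w\,d\mu .
$$
For $w=1$ this is, by definition, $\|\widehat f\|^p_{\ell^p(\Gh_0)}$. Since $\|P_\pi\pi(x)^*\|_\HS=\sqrt{k_\pi}$, we have $a_h\le\|h\|_1$. The triangle inequality and Plancherel's identity therefore give
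\begin{equation}\label{EQ:basic}
a_{g+h}\le a_g+\|h\|_1,\qquad \int a_g^2\,d\mu=\|g\|_2^2\qquad(g\in L^2,\ h\in L^1).
\end{equation}
If $f$ is a trigonometric polynomial and $g\in L^1$, then
\begin{equation}\label{EQ:pairing}
\Big|\int_{G/K}f\,\overline g\,dx\Big|
=\Big|\sum_{\pi\in\Gh_0}d_\pi\Tr\big(\widehat f(\pi)\widehat g(\pi)^*\big)\Big|
\le\int a_f\,a_g\,d\mu .
\end{equation}

The Laplacian is $\Delta_{G/K}=\sum_jX_j^2$, where $(X_j)$ is any orthonormal basis of the Lie algebra $\mathfrak g$ for a fixed ${\rm Ad}(G)$-invariant inner product. The eigenvalue $\jp\pi\ge1$ of $(1-\Delta_{G/K})^{1/2}$ attached to $\pi$ is determined by
\begin{equation}\label{EQ:Casimir}
\sum_j d\pi(X_j)^*\,d\pi(X_j)=(\jp\pi^2-1)I .
\end{equation}

The following is \cite[Theorem 2.2]{ANR}.

\begin{thm}[Hardy-Littlewood inequalities]\label{THM:HL}
Let $n=\dim G/K$.
\begin{enumerate}
\item If $1<p\le2$ and $f\in L^p(G/K)$, then \eqref{EQ:HL} holds. Equivalently, the Fourier transform of $(1-\Delta_{G/K})^{n(\frac12-\frac1p)}f$ has $\ell^p(\Gh_0)$-norm $\lesssim\|f\|_p$.
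\item Let $2\le p<\infty$, and let $\sigma\in\Sigma(G/K)$ be such that the sum below is finite. Then $\sigma=\widehat f$ for some $f\in L^p(G/K)$, and
\begin{equation}\label{EQ:HL-dual}
\|f\|_p^p\lesssim\sum_{\pi\in\Gh_0}d_\pi k_\pi^{p(\frac1p-\frac12)}\jp\pi^{n(p-2)}\|\sigma(\pi)\|_\HS^p .
\end{equation}
\end{enumerate}
\end{thm}

In \cite{ANR} the hypothesis of part (2) is written as $\jp\pi^{n(p-2)}\sigma\in\ell^p(\Gh_0)$. This implies the hypothesis above because $\jp\pi\ge1$.

\subsection{Paley and Hausdorff-Young-Paley inequalities}

Call $\varphi\colon\Gh_0\to[0,\infty)$ {\em admissible} if it is not identically zero and
$$
M_\varphi:=\sup_{s>0}s\,\mu\{\varphi\ge s\}<\infty .
$$
The zeroth power of a sequence is understood to be $1$. The next two statements are \cite[Theorems 2.3 and 2.5]{ANR}, with explicit constants.

\begin{thm}[Paley inequality]\label{THM:Paley}
Let $1<p\le2$ and let $\varphi$ be admissible. For every $f\in L^p(G/K)$,
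\begin{equation}\label{EQ:Paley}
\int a_f^p\,\varphi^{2-p}\,d\mu\le\frac{2}{p-1}\,M_\varphi^{2-p}\,\|f\|_p^p .
\end{equation}
\end{thm}

The proof is in Section \ref{SEC:proof-Paley}, and uses nothing about $a_f$ except \eqref{EQ:basic}.

\begin{rem}
The constant is within a factor $2$ of the best one valid for all $G/K$. Indeed, let $G$ be cyclic of order $N$ and $K$ trivial. Let $\varphi$ take the values $1,\frac12,\dots,\frac1N$, and let $f=N\mathbf 1_{\{e\}}$. Then $M_\varphi=1$ and $\|f\|_p^p=N^{p-1}$, while the left side of \eqref{EQ:Paley} is $\sum_{j\le N}j^{p-2}\sim N^{p-1}/(p-1)$ as $N\to\infty$.
\end{rem}

\begin{thm}[Hausdorff-Young-Paley inequality]\label{THM:HYP}
Let $1<p\le b\le p'<\infty$ and let $\varphi$ be admissible. For every $f\in L^p(G/K)$,
$$
\left(\int\Big(a_f\,\varphi^{\frac1b-\frac1{p'}}\Big)^b d\mu\right)^{\frac1b}
\le c_p\,M_\varphi^{\frac1b-\frac1{p'}}\,\|f\|_p,
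\qquad c_p=\Big(\frac4{p-1}\Big)^{\frac1p}.
$$
\end{thm}

\begin{proof}
It suffices to bound the integral over a finite set $Q$ on which it is non-zero. Put $\alpha=\frac1b-\frac1{p'}$ and $u=(a_f\varphi^\alpha)^b\,\mathbf 1_Q$. Rescaling first $\varphi$ and then $f$, we may assume that $M_\varphi=1$ and $\int u\,d\mu=1$. We must show that $1\le c_p\|f\|_p$.

Take $\psi=\max(\varphi,u)$. Since $s\,\mu\{u\ge s\}\le\int u\,d\mu=1$, we have $M_\psi\le2$. The exponents $\alpha p$ and $1-\frac pb$ are non-negative and add up to $2-p$, so
$$
u=u^{\frac pb}\,u^{1-\frac pb}\le a_f^p\,\varphi^{\alpha p}\,u^{1-\frac pb}\le a_f^p\,\psi^{2-p}.
$$
Integrating and applying Theorem \ref{THM:Paley} with the weight $\psi$, we get $1\le\frac4{p-1}\|f\|_p^p$.
\end{proof}

\subsection{Integrability criterion on $\SU$}

The representations of $\SU$ are indexed by $l\in\frac12\mathbb N_0$ and have dimension $2l+1$. By Schur's lemma, a central function has scalar coefficients $\widehat f(l)=\widehat f_l\,I$. As in \cite{ANR}, we call them {\em monotone} if $(2l+1)\widehat f_l$ is non-negative and non-increasing. For such functions \eqref{EQ:HL} can be reversed.

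\begin{thm}\label{THM:SU2}
Let $1<p\le2$, and let $f\in L^1(\SU)$ be central with monotone coefficients. Then
\begin{equation}\label{EQ:SU2}
\|f\|_p^p\cong\sum_{l\in\frac12\mathbb N_0}(2l+1)^{\frac{5p}2-4}\|\widehat f(l)\|_\HS^p .
\end{equation}
In particular, $f\in L^p(\SU)$ exactly when the sum is finite.
\end{thm}

This contains \cite[Theorem 2.10]{ANR}, which also assumes $p>\frac32$, $f\in L^{3/2}$ and a non-oscillation condition. It is not used in the proofs of the other theorems.

\section{$L^p$-$L^q$ boundedness of Fourier multipliers}\label{SEC:mult}

A Fourier multiplier $A$ on $G/K$ acts on trigonometric polynomials by $\widehat{Af}(\pi)=\sigma_A(\pi)\widehat f(\pi)$, where $\sigma_A(\pi)=P_\pi\sigma_A(\pi)P_\pi$. The following is \cite[Theorem 3.1]{ANR}. Empty level sets contribute zero to the supremum, also when $p=q$.

\begin{thm}\label{THM:mult}
For $1<p\le2\le q<\infty$,
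$$
\|A\|_{L^p(G/K)\to L^q(G/K)}\le c_p\,c_{q'}\,\sup_{s>0}\,s\,\big(\mu\{\|\sigma_A\|_\op>s\}\big)^{\frac1p-\frac1q}.
$$
\end{thm}

\begin{proof}
Denote the supremum by $R$. We may assume $0<R<\infty$. Note that $a_{Af}\le\|\sigma_A\|_\op\,a_f$. If $p=q=2$, then $R=\sup_\pi\|\sigma_A(\pi)\|_\op$ and Plancherel's identity suffices.

Otherwise put $\frac1r=\frac1p-\frac1q$ and $\varphi=\|\sigma_A\|_\op^r$. Replacing $>$ by $\ge$ in the level sets does not change the supremum, so $M_\varphi=R^r$. Let $f$ be a trigonometric polynomial and let $g\in L^{q'}$. We have $\frac1r=(\frac12-\frac1{p'})+(\frac12-\frac1q)$, so \eqref{EQ:pairing} gives
$$
\Big|\int_{G/K}Af\,\overline g\,dx\Big|
\le\int\big(a_f\,\varphi^{\frac12-\frac1{p'}}\big)\big(a_g\,\varphi^{\frac12-\frac1q}\big)\,d\mu
\le c_p\,c_{q'}\,M_\varphi^{\frac1r}\,\|f\|_p\|g\|_{q'} .
$$
The last step is Cauchy-Schwarz followed by Theorem \ref{THM:HYP} with $b=2$, for the exponents $p$ and $q'$. Duality and density finish the proof.
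\end{proof}

In \cite{ANR} this bound is carried over to non-invariant operators on $G$ by the Sobolev embedding. We have nothing to add to that step and do not repeat it.

\section{Proofs}\label{SEC:proofs}

\subsection{Proof of Theorem \ref{THM:Paley}}\label{SEC:proof-Paley}

The case $p=2$ follows from Plancherel's identity. Let $1<p<2$, and rescale $\varphi$ so that $M_\varphi=1$. For $t>0$ and any number $v\ge0$,
\begin{equation}\label{EQ:layer}
\int\min(v,t\varphi)^2\,d\mu=\int_0^v2s\,\mu\{t\varphi\ge s\}\,ds\le2tv .
\end{equation}
Write $f=g+h$ with $|g|=\min(|f|,t)$ and $|h|=(|f|-t)_+$. By \eqref{EQ:basic},
$$
\min(a_f,t\varphi)\le a_g+\min(\|h\|_1,t\varphi).
$$
Square and integrate, using Plancherel's identity for the first term and \eqref{EQ:layer} for the second:
\begin{equation}\label{EQ:key}
\int\min(a_f,t\varphi)^2\,d\mu\le2\int_{G/K}\min(|f|,t)^2\,dx+4t\int_{G/K}(|f|-t)_+\,dx .
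\end{equation}
For numbers $y,z\ge0$, direct integration gives
$$
\int_0^\infty\min(y,tz)^2\,t^{p-3}\,dt=\frac{2\,y^pz^{2-p}}{p(2-p)},
\qquad
\int_0^\infty(y-t)_+\,t^{p-2}\,dt=\frac{y^p}{p(p-1)} .
$$
Multiply \eqref{EQ:key} by $\frac12p(2-p)\,t^{p-3}$ and integrate over $t>0$. By Tonelli's theorem the result is
$$
\int a_f^p\,\varphi^{2-p}\,d\mu\le\Big(2+\frac{2(2-p)}{p-1}\Big)\|f\|_p^p=\frac2{p-1}\|f\|_p^p ,
$$
which is \eqref{EQ:Paley}. \qed

\subsection{Proof of Theorem \ref{THM:HL}}

The weight $\varphi(\pi)=\jp\pi^{-n}$ is admissible by Proposition \ref{PROP:count} below. Part (1) is Theorem \ref{THM:Paley} for this weight.

For part (2), let $p\ge2$, let $f$ be a trigonometric polynomial and let $g\in L^{p'}$. Since $\frac{2-p}p+\frac{2-p'}{p'}=0$, \eqref{EQ:pairing} and H\"older's inequality give
$$
\Big|\int_{G/K}f\,\overline g\,dx\Big|
\le\Big(\int a_f^p\,\varphi^{2-p}\,d\mu\Big)^{\frac1p}
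\Big(\int a_g^{p'}\varphi^{2-p'}\,d\mu\Big)^{\frac1{p'}} .
$$
The last factor is $\lesssim\|g\|_{p'}$ by part (1). This proves \eqref{EQ:HL-dual} for finitely supported $\sigma$. For general $\sigma$, enumerate $\Gh_0$ and apply this case to differences of partial sums of $\sum_\pi d_\pi\Tr(\pi(x)\sigma(\pi))$. The partial sums are then Cauchy in $L^p$. Their limit has coefficients $\sigma$ and satisfies \eqref{EQ:HL-dual}. \qed

\subsection{Proof of Theorem \ref{THM:SU2}}

Write $j=2l+1$. Here $n=3$, $d_\pi=k_\pi=j$ and $\jp\pi\cong j$, so the bound $\gtrsim$ in \eqref{EQ:SU2} is \eqref{EQ:HL}.

For the converse, put $\beta_j=j\widehat f_l$. The sum in \eqref{EQ:SU2} equals $\sum_jj^{2p-4}\beta_j^p$, and we may assume it is finite. It suffices to prove the bound for the Fourier partial sums of $f$, because a weak limit point of these in $L^p$ has the same coefficients as $f$. Truncation preserves monotonicity, so we assume that $\beta_j=0$ for large $j$.

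On the conjugacy class with eigenvalues $e^{\pm i\theta}$, $0<\theta<\pi$, the character of dimension $j$ equals $\sin j\theta/\sin\theta$. The angle $\theta$ has distribution $\frac2\pi\sin^2\theta\,d\theta$. Hence
$$
\|f\|_p^p=\frac2\pi\int_0^\pi|F(\theta)|^p(\sin\theta)^{2-p}\,d\theta,
\qquad F(\theta)=\sum_{j\ge1}\beta_j\sin j\theta .
$$
Let $m\ge1$, $B_m=\sum_{j\le m}j\beta_j$ and $\frac\pi{m+1}<\theta\le\frac\pi m$. Any sum of consecutive terms $\sin j\theta$ has modulus at most $1/\sin\frac\theta2\le m+1$. We use $|\sin j\theta|\le j\theta$ for $j\le m$ and summation by parts for $j>m$. By monotonicity,
$$
|F(\theta)|\le\theta B_m+(m+1)\beta_{m+1}\le(\pi+2)\frac{B_m}m .
$$
This interval has length at most $\pi/m^2$, and $\sin\theta\le\pi/m$ on it. Summing over $m$ and applying H\"older's inequality to $B_m$, we obtain
$$
\|f\|_p^p\lesssim\sum_{m\ge1}m^{-4}B_m^p
\le\sum_{m\ge1}m^{p-5}\sum_{j\le m}(j\beta_j)^p
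\lesssim\sum_{j\ge1}j^{2p-4}\beta_j^p ,
$$
as required. \qed

\subsection{Dirichlet kernel on $G/K$}

It remains to check that $\jp\pi^{-n}$ is admissible. This needs only an upper bound for the counting function, which we prove by the argument of \cite{JL}.

\begin{prop}\label{PROP:count}
There is a constant $W$ such that $\mu(Q)\le W\max_{\pi\in Q}\jp\pi^n$ for every finite non-empty $Q\subset\Gh_0$. Consequently $M_\varphi\le W$ for $\varphi(\pi)=\jp\pi^{-n}$.
\end{prop}

\begin{proof}
Let $L=\max_{\pi\in Q}\jp\pi\ge1$. The Dirichlet kernel
$$
D(x)=\sum_{\pi\in Q}d_\pi\Tr(\pi(x)P_\pi)
$$
satisfies $D(e)=\|D\|_2^2=\mu(Q)$. For $X\in\mathfrak g$ and $\pi\in Q$ the matrix $d\pi(X)$ is skew-Hermitian. Using \eqref{EQ:Casimir} with $X_1$ parallel to $X$, we get
$$
\|\pi(\exp X)-I\|_\op\le\|d\pi(X)\|_\op\le L|X| .
$$
As $P_\pi$ has rank $k_\pi$, it follows that $|D(\exp X)-D(e)|\le L|X|\,\mu(Q)$. Thus $|D|\ge\frac12\mu(Q)$ on the set $B=\{\exp(X)K:|X|\le\frac1{2L}\}$.

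On the orthogonal complement of the Lie algebra of $K$, the map $X\mapsto\exp(X)K$ is a chart of $G/K$ near $X=0$. So $B$ has measure at least $cL^{-n}$, with $c>0$ independent of $L\ge1$. Therefore
$$
\mu(Q)=\|D\|_2^2\ge\tfrac14\,cL^{-n}\mu(Q)^2,
$$
which is the first claim with $W=4/c$. Applying it to the finite subsets of $\{\varphi\ge s\}$ gives $\mu\{\varphi\ge s\}\le W/s$.
\end{proof}

\end{document}
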